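# Sobolev metrics on loop space: sharp thresholds for the Levi-Civita connection and its geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maeda, Rosenberg and Torres-Ardila constructed the Levi-Civita connection of the $H^s$ metric on the loop space of a closed Riemannian manifold $M$, for $s>1/2$ and loops of regularity $r\gg s$. We show that, for non-flat $M$ and all $r>1/2$, $s\le r$, the connection exists on $H^r(S^1,M)$ exactly when $s=0$ or $s\ge 1/2$. Whenever it exists it is geodesically complete, including at the critical exponent $s=1/2$. On smooth loops it exists for every real $s$, and its connection form has order at most zero exactly when $s\ge-1/2$. For $0<s<1/2$, however, geodesics fail to exist even locally in time.

## 1. Introduction

Let $M$ be a closed Riemannian $n$-manifold with curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Put $S^1=\mathbb R/2\pi\mathbb Z$, $LM=C^\infty(S^1,M)$, and $\Lambda^r=H^r(S^1,M)$ for $r>1/2$. The tangent space $T_\gamma\Lambda^r$ consists of the $H^r$ vector fields along $\gamma$.

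Write $\gamma'=\partial_\theta\gamma$. Let $\nabla$ be the covariant derivative along $\gamma$, let $P=-i\nabla$, and let $(\cdot,\cdot)$ be the $L^2$ product. The $H^s$ metric is
$$G^s_\gamma(X,Y)=(AX,Y),\qquad A=(1+\nabla^*\nabla)^s=f(P),\qquad f(\lambda)=(1+\lambda^2)^s .$$
Let $D$ be the Levi-Civita connection of $G^0$, which is that of $M$ applied pointwise.

### Previous results

The main theorem of Maeda–Rosenberg–Torres-Ardila [MRT, Theorem 2.12] assumes $s>1/2$ and $r\gg s$. It says that $G^s$ has a Levi-Civita connection, acting on $H^{r-1}$ fields along $H^r$ loops, whose connection form takes values in pseudodifferential operators of order zero. For non-integer $s$ their formula involves unevaluated commutators and an adjoint. I know of no later improvement of this theorem. The closest related results are these.

* The case $s=0$ is classical [EM]. So is the complete Hilbert manifold $(\Lambda^1,G^1)$ [K].
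* Asselle and Starostka [AS] use the strong metrics $s=r\in(1/2,1]$ and compare them, on bounded sets, with the metrics induced by an embedding of $M$.
* Freed [F] and Larraín-Hubach [LH] treat left-invariant metrics on loop groups, where symbols of non-integer order already occur.
* For the different, reparametrization-invariant metrics on immersions, Bauer, Harms and Michor [BHM] prove local well-posedness for real orders $\ge1$. For immersed closed curves in Euclidean space, Bauer, Heslin and Maor [BHeM] prove completeness above the critical order $3/2$ and leave the critical case open. On $\mathrm{Diff}(S^1)$, completeness at the critical order is known [BKP].

### New results

**Theorem A.** *Let $r>1/2$ and $s\le r$. Then $G^s$ is a smooth metric on $\Lambda^r$, and the following hold.*

1. *If $s=0$ or $s\ge1/2$, then $G^s$ has a smooth Levi-Civita connection on $\Lambda^r$, and all its geodesics exist for all time.*
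2. *If $M$ is not flat, $s<1/2$ and $s\neq0$, then $G^s$ has no Levi-Civita connection on $\Lambda^r$.*
3. *If $s=r$, then $\Lambda^r$ is metrically complete, and any two loops in the same component are joined by a minimizing geodesic.*

Part 1, with $r-1$ in place of $r$, contains the existence statement of [MRT].

Let $X_\lambda$ be the component of $X$ in the $\lambda$-eigenspace of $P$. Put $f[\lambda,\mu]=(f(\lambda)-f(\mu))/(\lambda-\mu)$ and $f[\lambda,\lambda]=f'(\lambda)$. Extend $R$ complex multilinearly and define
$$T_ZX=-i\sum_\mu f[P,\mu]\big(R(Z,\gamma')X_\mu\big),\qquad B(X,Y)=i\sum_{\lambda,\mu}f[\lambda,\mu]\,R(X_\mu,\overline{Y_\lambda}).\tag{1}$$
Put $S_WY=R(Y,\gamma')W+R(Y,W)\gamma'$. Let $\Psi^m_{cl}$ denote the classical pseudodifferential operators, whose symbols have homogeneous terms of degrees $m,m-1,\dots$.

**Theorem B.** *For every real $s$, the Levi-Civita connection of $G^s$ on $LM$ exists and equals $D+C$, where*
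$$C_XY=\tfrac12A^{-1}\big(T_XY+T_YX-B(X,Y)\gamma'\big).\tag{2}$$
*Moreover $C_X=C^{(1)}_X+C^{(2)}_X$, where $C_X^{(1)}\in\Psi^{-1}_{cl}$ and $C_X^{(2)}\in\Psi_{cl}^{-1-2s}$ have respective principal symbols*
$$\frac{2sR(X,\gamma')+S_X}{2i\xi},\qquad -\frac{|\xi|^{-2s}S_{AX}}{2i\xi}.\tag{3}$$
*If $M$ is not flat, the connection form takes values in operators of order $\le0$ if and only if $s\ge-1/2$. In that range it takes values in $\Psi^0_{cl}$ if and only if $2s\in\mathbb Z$.*

For $s=1$, (2) and (3) agree with [MRT, Theorem 2.2 and Lemma A.1]. For general $s$ they correct two statements of [MRT]. The symbol of order $-1$ is affine in $s$, not linear as stated in Lemma A.3(iii). Also, the classical operators of §2.6 there do not suffice unless $2s\in\mathbb Z$.

**Theorem C.** *If $s\ge1/2$, then $(LM,G^s)$ is geodesically complete. If $0<s<1/2$ and $M$ is not flat, there is a nonempty open set $O\subset TLM$ such that, for all initial data in a residual subset of $O$, no smooth geodesic exists on any interval $[0,T]$ with $T>0$.*

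Geodesics in $LM$ for $s<0$ are not treated here.

## 2. A gauge with constant coefficients

Embed $M$ isometrically in $\mathbb R^d$, so that $\Lambda^r$ is a closed submanifold of $H^r(S^1,\mathbb R^d)$. The norms $\|\cdot\|_{H^\sigma}$ are the ambient ones, and $\langle k\rangle=(1+k^2)^{1/2}$. Let $\Pi=\Pi_\gamma$ be the orthogonal projection onto $T_{\gamma(\theta)}M$. Then $\nabla X=\Pi X'$ and $D_ZY=\Pi\,dY(Z)$. Tensors and operators are extended by zero on normal vectors.

We use two standard facts [RS].

**(P)** Multiplication $H^a\times H^b\to H^c$ is bounded if $a+b\ge0$, $c\le\min(a,b)$ and $c<a+b-\frac12$. In particular, for $r>1/2$, $H^r$ acts on $H^\sigma$ when $|\sigma|\le r$. The same holds on compact intervals.

**(N)** For $r>1/2$, composition with a smooth function $F$ is smooth on $H^r$. For $\gamma\in\Lambda^r$ one has $\|F(\gamma)\|_{H^r}\le C(1+\|\gamma\|_{H^r})$.

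**Lemma 1.** *Near each point of $\Lambda^r$ there are smooth maps $\gamma\mapsto U\in H^r(S^1,\mathbb C^{d\times n})$ and $\gamma\mapsto a$, with $a$ a Hermitian matrix independent of $\theta$, such that*
$$\|a\|\le1,\qquad U^*U=1,\qquad UU^*=\Pi,\qquad U'=\Pi'U+iUa.\tag{4}$$
*If $\gamma$ is smooth, so is $U$.*

*Proof.* Let $\omega=[\Pi',\Pi]\in H^{r-1}$, which is skew-symmetric, and let $I=[0,4\pi]$. We solve Kato's transport equation $W'=\omega W$. Consider
$$H^r(I,\mathbb R^{d\times d})\to H^{r-1}(I,\mathbb R^{d\times d})\times\mathbb R^{d\times d},\qquad W\mapsto(W'-\omega W,\,W(0)).$$
This is a compact perturbation of an isomorphism, because $W\mapsto\omega W$ is bounded from $H^\rho$ to $H^{r-1}$ when $\max(\frac12,|r-1|)<\rho<r$. It is injective, because $W'=\omega W$ implies $(W^TW)'=0$. Hence it is invertible. The solution with $W(0)=1$ is therefore orthogonal and depends smoothly on $\gamma$.

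Since $[\omega,\Pi]=\Pi'$, the matrix $W^T\Pi W$ is constant. Let $e$ be a local orthonormal frame of $M$, evaluated at $\gamma(0)$. Then $V=We$ is an orthonormal tangent frame, with $\Pi V'=0$ and hence $V'=\Pi'V$. The matrix $h=V(\theta)^TV(\theta+2\pi)\in O(n)$ is constant.

Write $h=e^{-2\pi ia}$ with $\|a\|\le1$, using a branch of the logarithm whose cut avoids the spectrum of $h$. Then $U=Ve^{i\theta a}$ is periodic and satisfies (4). The construction does not depend on $r$, which gives the last statement. ∎

With $P_0=-i\partial_\theta$ we have
$$P=U(P_0+a)U^*,\qquad A=Uf(P_0+a)U^*.$$
These formulas also define $A$ and $B$ along non-smooth loops. By the next lemma they give the continuous extensions from smooth loops, so they do not depend on the choices.

Since $f$ is even and $\overline{X_\mu}=X_{-\mu}$ for real $X$, the endomorphism $B(X,Y)$ is real and skew-symmetric, and $B(X,Y)=B(Y,X)$.

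**Lemma 2.** *Let $r>1/2$.*

*(a) If $|\sigma|,|\sigma-2s|\le r$, then $\gamma\mapsto A_\gamma\in L(H^\sigma,H^{\sigma-2s})$ is smooth on $\Lambda^r$. The metric $G^s$ is smooth for all $s\le r$.*

*(b) If $s\le r$ and $\rho=\min(r,r+1-2s)$, then $\gamma\mapsto B_\gamma$ is smooth from $\Lambda^r$ to the bounded bilinear maps $H^r\times H^r\to H^\rho$.*

*Proof.* On the strip $|\operatorname{Im}z|\le\frac12$, the function $f$ is holomorphic and $|f|+|f'|\le C\langle\operatorname{Re}z\rangle^{2s}$. Fix a contour around $[-1,1]$ inside this strip. The formula
$$f(P_0+a)=\frac1{2\pi i}\oint f(P_0+z)(z-a)^{-1}dz$$
shows that $f(P_0+a)\in L(H^\sigma,H^{\sigma-2s})$ is smooth in $a$ for all $\sigma$. Now (a) follows from Lemma 1, (P), and $G^s(X,Y)=(f(P_0+a)U^*X,U^*Y)$.

For (b), let $x=U^*X$ and $y=U^*Y$. Then $B(X,Y)$ is the contraction of $R(\gamma)$ with the two-tensor $UjU^*$, where
$$j=\frac{i}{(2\pi i)^2}\oint\!\!\oint(z-a)^{-1}j_{z,w}(w-a)^{-1}dz\,dw,\qquad j_{z,w}=\sum_{k,l}f[k+z,l+w]\,\hat x_k\hat y_l^*e^{i(k-l)\theta}.\tag{5}$$
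Put $s_+=\max(s,0)$. Uniformly for $z,w$ near the contour,
$$|f[k+z,l+w]|\le C\,\frac{\langle k\rangle^{2s_+}+\langle l\rangle^{2s_+}}{\langle k-l\rangle}.$$
This follows from the bound on $f$ when $|k-l|$ is large, and from the bound on $f'$ otherwise.

Apply $H^{r-2s_+}\cdot H^r\subset H^{r-2s_+}$ to the Fourier series with coefficients $\langle k\rangle^{2s_+}|\hat x_k|$ and $|\hat y_{-l}|$, and likewise with $x,y$ exchanged. This shows that $(x,y)\mapsto j_{z,w}$ is uniformly bounded from $H^r\times H^r$ to $H^{r+1-2s_+}$. In (5), $a$ enters only through the resolvents. So (b) follows from Lemma 1, (P) and (N). ∎

We record one direct consequence of (1). If $E,F$ are parallel periodic fields and $k\ge1$ is an integer, then
$$X=\cos(k\theta)E+\sin(k\theta)F\quad\Longrightarrow\quad B(X,X)=-f'(k)R(E,F).\tag{6}$$
Indeed, $X_{\pm k}=\frac12e^{\pm ik\theta}(E\mp iF)$ and $f[k,-k]=0$.

## 3. Existence and non-existence of the connection

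**Lemma 3.** *On $LM$ we have $D_ZA=T_Z$. On $\Lambda^r$, for $s\le r$,*
$$(D_ZG^s)(X,Y)=(B(X,Y)\gamma',Z).\tag{7}$$

*Proof.* Take a smooth family of smooth loops with velocity $Z$. Then $[D_t,P]=-iR(Z,\gamma')$. In the frame $U$ we have $D_t=\partial_t+c$ with $c=U^*U_t$, so
$$[D_t,P]=a_t+[c,P_0+a],\qquad [D_t,A]=\partial_t\big(f(P_0+a)\big)+[c,f(P_0+a)].\tag{8}$$
Let $E_\lambda$ be the spectral projections of $P$. Then
$$E_\lambda[D_t,A]E_\mu=f[\lambda,\mu]\,E_\lambda[D_t,P]E_\mu.$$
For the commutators with $c$ this is immediate. For the other terms it is the Daleckii–Krein formula for the derivative of a function of a Hermitian matrix [Bh, Theorem V.3.3], applied to $f(k+a)$ on each Fourier mode. Thus $D_ZA=T_Z$.

The symmetry $\langle R(Z,\gamma')X,Y\rangle=-\langle R(X,Y)\gamma',Z\rangle$ gives
$$(T_ZX,Y)=(B(X,Y)\gamma',Z).\tag{9}$$
This proves (7) for smooth data. On $\Lambda^r$, the right side of (7) pairs $B(X,Y)\in H^{1-r}$ with $\gamma'\otimes Z\in H^{r-1}$. Both sides are continuous by Lemma 2, so (7) follows by density. ∎

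The connection $D$ is smooth and torsion-free. By Koszul's formula, $D+C$ is the Levi-Civita connection of $G^s$ exactly when
$$2G^s(C_XY,Z)=(B(Y,Z)\gamma',X)+(B(X,Z)\gamma',Y)-(B(X,Y)\gamma',Z).\tag{10}$$
On $LM$, (9) shows that (2) solves (10). It is smooth by Lemma 2, applied for all large $r$. This proves the first statement of Theorem B.

### Existence in Theorem A(1)

For $s=0$ we have $C=0$, and the geodesics are $\exp_\gamma(tu)$, taken pointwise.

Let $\frac12\le s\le r$. By Lemma 2(a), $(D_XA)Y=\Pi\,dA(X)Y$ is a smooth family of bounded bilinear maps $H^r\times H^r\to H^{r-2s}$. By Lemma 2(b), $B(X,Y)\in H^{r+1-2s}$. By (P),
$$H^{r+1-2s}\cdot H^{r-1}\subset H^{r-2s}.$$
The three conditions of (P) here are exactly $s\le r$, $s\ge\frac12$ and $r>\frac12$.

Finally, $A^{-1}:H^{r-2s}\to H^r$ is smooth in $\gamma$. So (2), with $T=DA$, defines a smooth family of bounded bilinear maps $H^r\times H^r\to H^r$ solving (10). Completeness is proved in Section 5.

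### Proof of Theorem A(2)

Choose a unit speed geodesic $c(\tau)$ of $M$ and a parallel orthonormal frame $E_1=c',E_2,\dots,E_n$ along it, such that
$$\kappa(\tau)=\langle R(E_1,E_2)E_2,E_1\rangle$$
does not vanish for $|\tau|\le\varepsilon$. Let $\delta=\min(1,1-2s)>0$. Choose a real $\phi\in H^r\setminus H^{r+\delta}$ with $|\phi|<\varepsilon$, and put $\gamma=c\circ\phi$. We may take $U=(E_1,\dots,E_n)\circ\phi$ and $a=0$. Let $X=\cos\theta\,E_1+\sin\theta\,E_2$.

Suppose that some $C_XX\in T_\gamma\Lambda^r$ satisfies (10). Test with $Z=Uz$, where $z$ is a trigonometric polynomial. All the sums are then finite, and (9) gives
$$U^*B(X,X)\gamma'=-2i\sum_{\mu=\pm1}f[P_0,\mu]\,U^*R(X,\gamma')X_\mu-2f(P_0)U^*C_XX .$$
Since $|f[k,\pm1]|\le C\langle k\rangle^{-\delta}$, the first term on the right lies in $H^{r-1+\delta}$. The second lies in $H^{r-2s}\subset H^{r-1+\delta}$.

By (6), the second component of the left side is $f'(1)\kappa(\phi)\phi'$. Here $f'(1)\ne0$ because $s\ne0$. So $\Phi\circ\phi\in H^{r+\delta}$, where $\Phi$ is a primitive of $\kappa$. But $\Phi$ is a diffeomorphism of $[-\varepsilon,\varepsilon]$ onto its image. By (N), $\phi\in H^{r+\delta}$, a contradiction. ∎

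## 4. Symbols: proof of Theorem B

Fix smooth $\gamma$ and $X$. Put $K_WY=T_YW$ and $\mathcal R_WY=R(Y,\gamma')W$. By (9),
$$C_X=\tfrac12A^{-1}(T_X+K_X-K_X^*).$$

The symbol $f(\xi+a)=f(\xi)+f'(\xi)a+O(|\xi|^{2s-2})$ is classical and smooth in $a$. So (8) shows that $T_X\in\Psi^{2s-1}_{cl}$. Its principal symbol is the leading part of $f'(\xi)[D_t,P]$, namely
$$\frac{2s|\xi|^{2s}}{i\xi}R(X,\gamma').$$

Next, $(P-\mu)f[P,\mu]=A-f(\mu)$ gives the exact identity
$$\nabla K_W-K_{\nabla W}=A\mathcal R_W-\mathcal R_{AW}.$$
Let $\nabla^{-1}\in\Psi^{-1}_{cl}$ be a parametrix of $\nabla$. Iterating, we get for every $m$, modulo smoothing operators,
$$K_X\equiv\sum_{j<m}\nabla^{-j-1}A\mathcal R_{\nabla^jX}-\sum_{j<m}\nabla^{-j-1}\mathcal R_{\nabla^jAX}+\nabla^{-m}K_{\nabla^mX}.\tag{11}$$

For smooth $W$, every $C^k$ norm of $W_\mu$ decreases rapidly in $\mu$. Also $|f[\lambda,\mu]|\le C\langle\lambda\rangle^{2|s|}\langle\mu\rangle^{2|s|}$. Hence (1) shows that $K_W:H^\sigma\to H^{\sigma-2|s|}$ is bounded for every $\sigma$. The last term of (11) therefore gains $m-2|s|$ derivatives.

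Take asymptotic sums of the two series in (11). Their difference agrees with $K_X$ up to an operator that maps every $H^\sigma$ to $C^\infty$, which is smoothing. Thus $K_X$ is the sum of an element of $\Psi_{cl}^{2s-1}$ and an element of $\Psi_{cl}^{-1}$, with principal symbols
$$\frac{|\xi|^{2s}}{i\xi}\mathcal R_X\qquad\text{and}\qquad-\frac1{i\xi}\mathcal R_{AX}.$$
The curvature symmetries give $\mathcal R_W+\mathcal R_W^T=S_W$. This proves (3).

In a chart, the connection form differs from $C_X$ by a multiplication operator. So it has order $\le0$ if $s\ge-\frac12$, and it lies in $\Psi^0_{cl}$ if also $2s\in\mathbb Z$.

Conversely, suppose $M$ is not flat. Choose $\gamma$ with $R(\cdot,\gamma')\gamma'\not\equiv0$, and let $X=A^{-1}\gamma'$. Then $S_{AX}=2R(\cdot,\gamma')\gamma'$, so $C^{(2)}_X$ has a nonzero principal symbol of degree $-1-2s$. This degree is positive if $s<-\frac12$, and it is not an integer if $2s\notin\mathbb Z$. In neither case can $C_X^{(1)}$ cancel it. ∎

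## 5. Completeness

In this section $\frac12\le s\le r$ and $r>\frac12$. By Section 3, the geodesic equation is a smooth ODE on $T\Lambda^r$. Write $u=\gamma_t$ and $|u|_\sigma=G^\sigma(u,u)^{1/2}$. The speed $|u|_s$ is conserved. Since $\|a\|\le1$,
$$|u|_\sigma\simeq\|U^*u\|_{H^\sigma}\tag{12}$$
with constants independent of $\gamma$.

**Lemma 4.** *(a) A geodesic in $\Lambda^r$ on a finite interval $[0,T)$ extends past $T$ if $\|u\|_{H^r}$ is bounded.*

*(b) If $(\Lambda^r,G^s)$ is geodesically complete, so is $(\Lambda^{r_1},G^s)$ for every real $r_1>r$.*

*Proof.* (a) The curve $\gamma(t)$ is Lipschitz in $H^r$, so it converges in $\Lambda^r$ as $t\to T$. Near the limit the Christoffel maps are bounded. Hence $u_t$ is bounded and $u(t)$ converges too. Now apply local existence.

(b) This is a fractional version of the no-loss-no-gain argument of [EM]. It suffices to treat $r_1=r+\delta$ with $0<\delta<1$. Let $w(t)=(\gamma,u)$ be a solution in $T\Lambda^r$ with $w(0)\in H^{r+\delta}$.

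The flow commutes with the rotations $\tau_h$ of $S^1$. It is Lipschitz near $w(0)$, uniformly for $t\in[0,T]$. So for $0<h\le h_0$,
$$\|\tau_hw(t)-w(t)\|_{H^r}\le C\|\tau_hw(0)-w(0)\|_{H^r}.$$
By Parseval,
$$\|w\|^2_{H^{r+\delta}}\simeq\|w\|_{H^r}^2+\int_0^{h_0}\|\tau_hw-w\|_{H^r}^2\,h^{-1-2\delta}dh .$$
Thus $w$ is bounded in $H^{r+\delta}$ on $[0,T]$, and (a) applies. ∎

### 5.1 A linear bound for parallel frames

For an interval $I$ and $0<\rho<1$, put
$$[g]_{\rho,I}^2=\iint_{I\times I}\frac{|g(x)-g(y)|^2}{|x-y|^{1+2\rho}}\,dx\,dy.$$
Rescaling $I$ to unit length multiplies $[g]_{\rho,I}$ by $|I|^{\rho-1/2}$.

Let $\frac12<\rho<1$ and $|I|=1$. Then $[g]_{\rho,I}\simeq\|g'\|_{H^{\rho-1}(I)}$, and this controls the oscillation of $g$. For the parallel frame $V$, the equation $V'=\Pi'V$ and (P) give $[V]_{\rho,I}\le C[\gamma]_{\rho,I}(1+[V]_{\rho,I})$. So there is $\varepsilon_\rho\in(0,1]$ such that, on unit intervals,
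$$[\gamma]_{\rho,I}\le\varepsilon_\rho\quad\Longrightarrow\quad[V]_{\rho,I}\le C[\gamma]_{\rho,I}.\tag{13}$$

**Lemma 5.** *For $\frac12<\sigma<1$ and all $\gamma\in\Lambda^\sigma$, we have $\|U\|_{H^\sigma}\le C(1+\|\gamma\|_{H^\sigma})$.*

*Proof.* Fix $\frac12<\rho<\sigma$. On a unit interval, the oscillation of $V$ is at most $C[\gamma]_{\rho,I}$. This follows from (13) when $[\gamma]_{\rho,I}\le\varepsilon_\rho$, and from the boundedness of $V$ otherwise. Rescaling gives
$$|V(\theta+h)-V(\theta)|^2\le Ch^{2\rho-1}[\gamma]^2_{\rho,[\theta,\theta+h]}.$$
Put $\Delta(\ell)=\|\tau_\ell\gamma-\gamma\|_{L^2}^2$. By Fubini,
$$\int_0^1\!\!\int_0^{2\pi}\frac{|V(\theta+h)-V(\theta)|^2}{h^{1+2\sigma}}d\theta\,dh\le C\int_0^1h^{2\rho-2\sigma-1}\int_0^h\frac{\Delta(\ell)}{\ell^{1+2\rho}}d\ell\,dh\le C\int_0^1\frac{\Delta(\ell)}{\ell^{1+2\sigma}}d\ell .$$
The last integral is at most $C\|\gamma\|_{H^\sigma}^2$. Finally, $|U(\theta+h)-U(\theta)|\le|V(\theta+h)-V(\theta)|+Ch$. ∎

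### 5.2 The case $s>1/2$

We claim that $\|\gamma\|_{H^s}$ and $\|U\|_{H^s}$ are bounded on every metric ball of $(\Lambda^s,G^s)$. Along any path, for $\frac12<\sigma\le s$, (P) and (12) give
$$\tfrac d{dt}\|\gamma\|_{H^\sigma}\le\|u\|_{H^\sigma}\le C\|U\|_{H^\sigma}|u|_s.\tag{14}$$
For $\sigma<1$, Lemma 5 and Gronwall's inequality bound $\|\gamma\|_{H^\sigma}$ and $\|U\|_{H^\sigma}$ on balls.

Suppose $\|U\|_{H^\sigma}$ is bounded on balls, and let $\sigma\le\sigma_1\le\min(s,\sigma+1)$. By (4), (P) and (N),
$$\|U\|_{H^{\sigma_1}}\le C(1+\|\gamma\|_{H^{\sigma_1}})\|U\|_{H^\sigma}.$$
So (14) and Gronwall's inequality give the bounds for $\sigma_1$. Finitely many such steps prove the claim.

By (12), the norms $|u|_s$ and $\|u\|_{H^s}$ are now uniformly equivalent on each ball. A Cauchy sequence for the geodesic distance is therefore Cauchy in $H^s$. It converges in $\Lambda^s$, and hence in the geodesic distance. This is metric completeness. Since geodesics have constant speed, Lemma 4 gives geodesic completeness on $\Lambda^s$, and then on $\Lambda^r$ for all $r\ge s$.

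For minimizers we use the direct method, as in [Br]. An energy-minimizing sequence of paths $\gamma_k$ with fixed endpoints is bounded in $H^1([0,1],H^s)$. Fix $\rho$ with $\max(\frac12,\frac s2)<\rho<s$. A subsequence converges to a path $\gamma$ in $\Lambda^s$, weakly in $H^1([0,1],H^s)$ and uniformly in $H^\rho$.

By Lemma 2(a), $A^{1/2}_{\gamma_k}\to A^{1/2}_\gamma$ in $L(H^\rho,H^{\rho-s})$, uniformly in $t$. Hence $A_{\gamma_k}^{1/2}\partial_t\gamma_k$ converges weakly to $A_\gamma^{1/2}\partial_t\gamma$ in $L^2([0,1],H^{\rho-s})$. This sequence is bounded in $L^2([0,1],L^2)$, so it converges weakly there too. By lower semicontinuity, $\gamma$ minimizes the energy, and so it is a minimizing geodesic. This proves Theorem A(3).

### 5.3 The critical case $s=1/2$

By Lemma 4(b) we may assume $\frac12<r<1$. Put $p=2r/(2r-1)>2$. The next lemma uses a greedy partition, a device familiar from rough path theory.

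**Lemma 6.** *Let $b=F(\gamma,U)\gamma'$, where $F$ is a fixed smooth function and $\gamma$ is smooth. Put $N_0=1+\|\gamma\|_{H^r}$. Then for all smooth $g$,*
$$\Big|\int_{S^1}b\,g\,d\theta\Big|\le C\big(N_0\|g\|_{H^{1-r}}+N_0^{1/r}\|g\|_{L^p}\big).$$

*Proof.* Extend $\gamma$ periodically to $\mathbb R$. Extend $g|_{[0,2\pi]}$ by zero, which is a bounded operation on $H^{1-r}$ because $1-r<\frac12$.

Starting from $0$, choose consecutive intervals $I_j$ with
$$|I_j|+|I_j|^{r-1/2}[\gamma]_{r,I_j}=\varepsilon_r ,$$
until $[0,2\pi]$ is covered. Then $\varepsilon_r^2|I_j|^{1-2r}\le2|I_j|+2[\gamma]^2_{r,I_j}$, so
$$\sum_j|I_j|^{1-2r}\le CN_0^2.\tag{15}$$
Each summand is at least $1$, so the process stops.

Rescale $I_j$ to unit length. By (13), $\gamma$ and $U$ are then uniformly bounded in $H^r$. So the rescaled one-form $b\,d\theta$ is uniformly bounded in $H^{r-1}$, the dual of $H^{1-r}$ on the interval. Scaling back,
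$$\Big|\int_{I_j}b\,g\Big|\le C\big(|I_j|^{1/2-r}[g]_{1-r,I_j}+|I_j|^{-1/p}\|g\|_{L^p(I_j)}\big).$$
Sum over $j$. Use Cauchy–Schwarz for the first terms, and Hölder's inequality with exponents $2r$ and $p$ for the second. Since $2r/p=2r-1$, both sums are controlled by (15). ∎

Put $N^2=e^2+\|\gamma\|_{H^r}^2+|u|_r^2$. We prove that along geodesics
$$\big|\tfrac d{dt}N^2\big|\le CN^2\log N,\tag{16}$$
where $C$ depends only on $M$, $r$ and an upper bound for the conserved speed $|u|_{1/2}$. Both sides are continuous functions of $(\gamma,u)\in T\Lambda^r$, so we may assume that $\gamma$ and $u$ are smooth.

Let $x=U^*u$. Split its Fourier series at $|k|=N^{1/(r-1/2)}$ and apply Cauchy–Schwarz and (12). This gives the Brezis–Gallouet bound [BG]
$$\|\hat x\|_{\ell^1}\le C(\log N)^{1/2}.$$
With Lemma 5 we obtain
$$\|u\|_{H^r}\le C\big(\|U\|_{H^r}\|x\|_{L^\infty}+\|x\|_{H^r}\big)\le CN(\log N)^{1/2}.\tag{17}$$
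This controls $\frac d{dt}\|\gamma\|^2_{H^r}$.

Write $B^\sigma$ for $B$ with Sobolev parameter $\sigma$, and let $Z=\langle P\rangle^{2r-1}u$. Since $D_tu=-C_uu$, (7) and (10) give
$$\tfrac d{dt}|u|_r^2=(B^r(u,u)\gamma',u)-2(B^{1/2}(u,Z)\gamma',u)+(B^{1/2}(u,u)\gamma',Z).$$
In the frame $U$, this is a finite sum of integrals $\int bg$ as in Lemma 6. Here $b$ is a component of $\langle R(\cdot,\cdot)\gamma',\cdot\rangle$. The function $g$ is an entry of the matrix $j$ in (5), multiplied by a component of the third field.

By the mean value theorem, $|f[\lambda,\mu]|\le1$ for the parameter $\frac12$. For the parameter $r$ it gives $|f[\lambda,\mu]|\le C(\langle\lambda\rangle^{2r-1}+\langle\mu\rangle^{2r-1})$. Put $m_k=|\hat x_k|+|\hat x_{-k}|$. In all three terms we therefore have
$$|\hat g|\le C\,m*m*(\langle\cdot\rangle^{2r-1}m).$$
Move all weights to the largest of the three frequencies and apply Young's inequality. For $\sigma\ge0$ this gives
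$$\|g\|_{H^\sigma}\le C\|\hat x\|_{\ell^1}^2\|x\|_{H^{\sigma+2r-1}}.$$

Taking $\sigma=1-r$ gives $\|g\|_{H^{1-r}}\le CN\log N$. Next take $\sigma=\frac12-\frac1p$, so that $H^\sigma\subset L^p$. Then
$$\sigma+2r-1=\tfrac12+\big(2-\tfrac1r\big)\big(r-\tfrac12\big).$$
Interpolating $x$ between $H^{1/2}$ and $H^r$ gives $\|g\|_{L^p}\le CN^{2-1/r}\log N$. Lemma 6 now yields (16).

By (16), $N$ is bounded on bounded time intervals. By (17) and Lemma 4(a), geodesics exist for all time. This completes the proof of Theorem A.

Applying Theorem A(1) for all large $r$, and using uniqueness of solutions, proves the first statement of Theorem C. ∎

## 6. Non-existence of geodesics for $0<s<1/2$

We exhibit a Hadamard instability and combine it with Baire's theorem. This is in the spirit of the Lax–Mizohata theorem; see [M] for nonlinear versions. Step 3 uses the logarithmic convexity method of Agmon and Nirenberg [AN].

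Put $\alpha=\frac12-s\in(0,\frac12)$ and $L=\langle P_0\rangle$. In this section $\|\cdot\|$ is the $L^2$ norm.

**Step 1: the open set.** Among all endomorphisms $\sum_jR(v_j,w_j)$, at all points of $M$, choose one of maximal rank and call it $B_0$. It is nonzero because $M$ is not flat.

At the corresponding constant loop, take $u=\sum_j u_j$ with
$$u_j=f'(k_j)^{-1/2}\big(\cos(k_j\theta)w_j+\sin(k_j\theta)v_j\big).$$
By (6), $B(u_j,u_j)=R(v_j,w_j)$. If $k_j\ge2k_i$, then (1) gives
$$|B(u_i,u_j)|\le Ck_j^{2s-1}(k_ik_j)^{\alpha}=C(k_i/k_j)^\alpha .$$
Choosing the integers $k_j$ rapidly increasing, we see that the open set
$$O=\{(\gamma,u)\in TLM:\ \sup_\theta|B(u,u)-B_0|<\varepsilon\}$$
is nonempty for every $\varepsilon>0$.

Fix $\varepsilon$ small. By maximality, $B(u,u)(\theta)$ has the same rank as $B_0$ for all $(\gamma,u)\in O$ and all $\theta$. The positive, negative and null spectral projections of the Hermitian matrix $\frac i2B(u,u)$ are then smooth functions of it, close to those of $\frac i2B_0$. So there is a unitary matrix $\mathcal V$, depending smoothly on $B(u,u)(\theta)$, with
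$$\mathcal V^*\,\tfrac i2B(u,u)\,\mathcal V=\operatorname{diag}(q_1^2,-q_2^2,0).\tag{18}$$
Here $q_1,q_2$ are positive definite matrices of size $\frac12\operatorname{rank}B_0\ge1$.

Let $E_k\subset O$ be the set of initial data of smooth geodesics on $[0,1/k]$ that satisfy $\|\gamma\|_{H^3}+\|\gamma_t\|_{H^3}\le k$. Every datum in $O$ that has a smooth local geodesic lies in some $E_k$. The space $TLM$ is completely metrizable. It therefore suffices to show that each $E_k$ is nowhere dense.

Suppose instead that $E_k$ is dense in a nonempty open set $O_1\subset O$. Fix a geodesic $\gamma$ as in the definition of $E_k$, with datum in $O_1$. Restrict it to an interval $[0,T]$ on which $(\gamma,\gamma_t)\in O$. Let $\tilde\gamma$ be any other geodesic as in the definition of $E_k$, and put $w=\tilde\gamma-\gamma$. All constants below are independent of $\tilde\gamma$.

**Step 2: the equation for the difference.** By (2), the geodesic equation in $\mathbb R^d$ is
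$$\gamma_{tt}=\mathcal K(\gamma,u)\gamma'+\mathcal F(\gamma,u),$$
where
$$\mathcal K=\tfrac12A^{-1}B(u,u),\qquad\mathcal F=d\Pi(u)u-A^{-1}(D_uA)u.$$
By Lemma 2, the maps $\mathcal K:T\Lambda^2\to L(H^2,H^2)$ and $\mathcal F:T\Lambda^2\to H^2$ are smooth. So they are Lipschitz on $H^3$-bounded sets, which are relatively compact in $T\Lambda^2$. Since $\|\tilde\gamma'\|_{H^2}\le k$,
$$\|w_{tt}-\mathcal K(\gamma,u)w'\|_{H^2}\le C(\|w\|_{H^2}+\|w_t\|_{H^2}).$$

Along the fixed smooth geodesic, $\mathcal K\partial_\theta$ is a smooth family in $\Psi_{cl}^{2\alpha}$. Its principal symbol is $\frac i2B(u,u)\operatorname{sgn}(\xi)|\xi|^{2\alpha}$.

Let $\chi\in\Psi^0_{cl}$ be the projection onto nonnegative frequencies. Using the blocks of (18), put
$$z=(z_1,z_2,z_3)=\mathcal V^*L^2\chi w,\qquad Q_j=L^{\alpha/2}q_jL^{\alpha/2}.$$
Because $w$ is real, $\|z\|+\|z_t\|\simeq\|w\|_{H^2}+\|w_t\|_{H^2}$. Because $2\alpha<1$, two operators in $\Psi^{2\alpha}_{cl}$ with the same principal symbol differ by a bounded operator. Hence
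$$z_{tt}=\operatorname{diag}(Q_1^2,-Q_2^2,0)\,z+O(\|z\|+\|z_t\|),$$
where the error is measured in $L^2$.

The operators $Q_j$ are symmetric. From their definition,
$$(Q_jv,v)\simeq\|v\|^2_{H^{\alpha/2}},\qquad|((\partial_tQ_j)v,v)|\le C(Q_jv,v),\qquad\|v\|+\|(\partial_tQ_j)v\|\le C\|Q_jv\|.$$
Define
$$y=z_{1,t}+Q_1z_1,\qquad\eta=(z_{1,t}-Q_1z_1,\ z_{2,t}+iQ_2z_2,\ z_{2,t}-iQ_2z_2,\ z_3,\ z_{3,t}).$$
Then
$$y_t=Q_1y+O(\|y\|+\|\eta\|),\qquad\eta_t=\operatorname{diag}(-Q_1,iQ_2,-iQ_2,0,0)\,\eta+O(\|y\|+\|\eta\|).\tag{19}$$

**Step 3: growth.** Assume that
$$\|\eta(0)\|^2<2\|y(0)\|^2.\tag{20}$$
Since $Q_1\ge0$, (19) shows that $\varrho=\|\eta\|^2/\|y\|^2$ satisfies $\varrho_t\le C(1+\varrho)^2$. It also shows that $\frac d{dt}\|y\|^2\ge-C(1+\varrho)\|y\|^2$. So there is $T_1\in(0,T]$, independent of $\tilde\gamma$, such that $y\ne0$ and $\varrho\le3$ on $[0,T_1]$. On this interval,
$$y_t=Q_1y+g,\qquad\|g\|\le C\|y\|.$$

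Put $\nu=(Q_1y,y)/\|y\|^2$, so that $\nu\ge c>0$. Differentiating,
$$\|y\|^2\nu_t=((\partial_tQ_1)y,y)+2\|(Q_1-\nu)y\|^2+2\operatorname{Re}((Q_1-\nu)y,g)\ge-C\nu\|y\|^2-\tfrac12\|g\|^2 .$$
Thus $\nu_t\ge-C\nu$, and $\nu(t)\ge c\,\nu(0)$ on $[0,T_1]$. Also $\frac d{dt}\log\|y\|\ge\nu-C$. On the other hand, the $H^3$ bounds give $\|y(T_1)\|\le C$. Therefore
$$\|y(0)\|\,e^{c\nu(0)}\le C.\tag{21}$$

The quantities in (20) and (21) depend continuously on the initial datum of $\tilde\gamma$, and (20) is an open condition. So (21) holds for every datum in $O_1$ that satisfies (20).

**Step 4: contradiction.** Let $e_1$ be the first basis vector of $\mathbb C^d$. At $t=0$, the vector $\mathcal Ve_1$ lies in the range of $B(u,u)$, so it is a complex tangent field along $\gamma(0)$. For large integers $K$, consider the data
$$\Big(\gamma(0),\ u(0)+\epsilon_K\operatorname{Re}\big(e^{iK\theta}\mathcal Ve_1\big)\Big),\qquad\epsilon_K=e^{-K^{\alpha/2}}.$$
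They converge to $(\gamma(0),u(0))$ in $C^\infty$, so they lie in $O_1$ for large $K$. For these data,
$$z(0)=0,\qquad z_t(0)=\tfrac12\epsilon_KK^2\big(e^{iK\theta}e_1+o(1)\big)\quad\text{in }L^2.$$
Hence $\|\eta(0)\|/\|y(0)\|\to1$, so (20) holds. Moreover $\|y(0)\|\ge c\,\epsilon_K$ and $\nu(0)\ge cK^\alpha$. Now (21) gives
$$\exp\big(cK^\alpha-K^{\alpha/2}\big)\le C$$
for all large $K$, which is false. So each $E_k$ is nowhere dense, and Theorem C is proved. ∎
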